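\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mult}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Mob}{Mob}

\begin{document}

\title{Intersection multiplicity of two sparse curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F,G\in\C[x,y]$, where $G$ has $t$ monomials. Koiran and Skomra proved that an isolated solution of $F=G=0$ with nonzero coordinates has multiplicity at most $\frac52d^2t^2$, where $d$ is the degree of $F$. We show that the degree can be replaced by the number $s$ of monomials of $F$: the multiplicity is at most $\binom{s+t}{s}^{O(1)}$. This is polynomial in $t$ for every fixed $s$, and it is $2^{O(t)}$ for $s=t$. More generally, we obtain a bound polynomial in $d$ and $t$ whenever $F$ is a polynomial of degree $d$ in a fixed number of arbitrary monomials. We also sharpen the original bound to $\binom t2d^2+t-1$.
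\end{abstract}

\maketitle

\section{Introduction}

Let $F,G\in\C[x,y]$, and suppose that $G$ has $t\ge1$ monomials. We study the intersection multiplicity $I_p(F,G)$ at an isolated solution $p\in(\C\setminus\{0\})^2$ of
\begin{equation}\label{eq:system}
F(x,y)=G(x,y)=0\,.
\end{equation}
Koiran and Skomra~\cite{KS} showed that $I_p(F,G)\le\frac52d^2t^2$ if $F$ has degree $d$ in the two variables $x$ and $y$. In our main result these variables are replaced by any number of monomials, whose degrees are not restricted.

\begin{theorem}\label{th:main}
There is an absolute constant $\kappa$ with the following property. Suppose that $F=\Phi(M_1,\dots,M_n)$, where $M_1,\dots,M_n$ are monomials in $x,y$ and $\Phi$ is a complex polynomial of degree $d\ge1$. Then every isolated solution $p\in(\C\setminus\{0\})^2$ of~\eqref{eq:system} satisfies
\[
I_p(F,G)\le d^{2n}\Bigl(2+\frac tn\Bigr)^{\kappa n}.
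\]
\end{theorem}

A linear $\Phi$ gives a bound in which no degree appears.

\begin{corollary}\label{co:sparse}
If $F$ has $s\ge1$ monomials and $G$ has $t\ge1$ monomials, then every isolated solution $p\in(\C\setminus\{0\})^2$ of~\eqref{eq:system} satisfies
\[
I_p(F,G)\le\binom{s+t}{s}^{2\kappa}.
\]
In particular, $I_p(F,G)$ is polynomially bounded in $t$ for every fixed $s$, and it is always at most $2^{O(s+t)}$.
\end{corollary}

The constant $\kappa$ produced by the proof is large. In the setting of~\cite{KS} a separate argument gives the following estimate, which is below $\frac12d^2t^2$ for every $d\ge2$.

\begin{theorem}\label{th:degree}
If $F$ has degree $d\ge1$, then every isolated solution $p\in(\C\setminus\{0\})^2$ of~\eqref{eq:system} satisfies $I_p(F,G)\le\binom t2d^2+t-1$.
\end{theorem}

\begin{example}\label{ex:lower}
The polynomials $(x-1)^{s-1}$ and $(y-1)^{t-1}$ meet at $(1,1)$ with multiplicity $(s-1)(t-1)$. For a second example, let $G\coloneqq(y-x^{d+1})^{t-1}$. The $\binom{d+2}2$ monomials of degree at most $d$ stay distinct after the substitution $y=x^{d+1}$. By linear algebra, there is a polynomial $F$ of degree at most $d$ such that $F(x,x^{d+1})$ is nonzero and vanishes at $x=1$ to order at least $\binom{d+2}2-1$. Then $I_{(1,1)}(F,G)\ge\frac12d(d+3)(t-1)$. Hence the exponent of $d$ in Theorem~\ref{th:degree} is optimal.
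\end{example}

The first bound that depends only on the number of monomials is due to Gabrielov~\cite{Gab95}. In the setting of Corollary~\ref{co:sparse} it has the form $2^{O((s+t)^2)}$. The estimate of Gabrielov and Khovanskii for Noetherian functions~\cite{GK}, applied to exponentials, gives $(s+t)^{O(s+t)}$. Better bounds are known under additional assumptions. Bihan, Dickenstein, and Forsg{\aa}rd~\cite{BDF} obtained a quadratic bound for solutions that are nondegenerate with respect to the local Newton diagrams. Mousseau~\cite{Mou} recently proved the bound $\binom t2+t-1$ when $F$ is a trinomial. We are not aware of an earlier bound on the multiplicity that is polynomial in $t$ for a fixed $s\ge4$, or that is $2^{O(t)}$ for $s=t$.

Corollary~\ref{co:sparse} answers Question~1 of~\cite{KS} positively when one of the two polynomials has a bounded number of monomials. We do not settle that question in general, and we do not close the gap between Theorem~\ref{th:degree} and Example~\ref{ex:lower}.

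\begin{question}
Is $I_p(F,G)$ polynomially bounded in $s+t$, as asked in~\cite{KS}? Is it $O(d^2t)$ when $F$ has degree $d$?
\end{question}

\subsection{Outline of the proof}

We follow the strategy of Gabrielov~\cite{Gab99} and Gabrielov--Khovanskii~\cite{GK}; see also Binyamini~\cite{Bin}. The values of the monomials are treated as independent variables, and both equations are perturbed. The multiplicity $I_p(F,G)$ is then the integral, with respect to the Euler characteristic, of the multiplicities of the perturbed systems (Lemma~\ref{le:milnor}). For a generic perturbation these multiplicities are small, so the integral involves only a few algebraic sets. Their Euler characteristics are bounded by Morse theory and B\'ezout's theorem.

A direct description of these sets has about $n+t$ variables, and equations whose degrees grow with $n+t$. This leads to $(n+t)^{O(n+t)}$. Our contribution is a more economical description, in which the coefficients $y_1,y_2,\dots$ of a Puiseux expansion of the first curve are additional unknowns. The singularities of the perturbed first curve are controlled by $n$ alone (Lemma~\ref{le:generic}). As a result, all but $O(n)$ of the $y_j$ are determined by a triangular system (Lemma~\ref{le:truncation}). If $y_j$ is given weight $j$, then its equation has weighted degree $j+O(n)$, and the two nearly cancel in the weighted B\'ezout bound. The $t$ coefficients of $G$ occur linearly, and with a suitable weight they cost only $2^{O(n)}$ in total.

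Sections~\ref{sec:puiseux}--\ref{sec:euler} contain the tools, and Section~\ref{sec:proof} contains the proofs of Theorem~\ref{th:main} and Corollary~\ref{co:sparse}. Theorem~\ref{th:degree} is proved in the appendix.

\section{Puiseux parametrizations and their truncations}\label{sec:puiseux}

Let $\cO\coloneqq\C[[u,v]]$ and let $\mm$ be its maximal ideal. For $f,g\in\cO$ we write $I(f,g)\coloneqq\dim_\C\cO/\langle f,g\rangle$ and $f_v\coloneqq\partial f/\partial v$. For $S\in\C[[\tau]]$ we denote by $\val S$ the order of $S$ and by $[\tau^k]S$ its $k$th coefficient.

\begin{definition}
For $f,g\in\cO$ and integers $\ell\ge1$, $c\ge0$, $q\ge1$, let $N_{\ell,c,q}(f,g)$ be the number of series $\phi\in\tau\C[[\tau]]$ such that
\begin{equation}\label{eq:branch}
f(\tau^\ell,\phi)=0\,,\qquad \val f_v(\tau^\ell,\phi)=c\,,\qquad \val g(\tau^\ell,\phi)\ge q\,.
\end{equation}
\end{definition}

The first lemma expresses the intersection multiplicity through these numbers.

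\begin{lemma}\label{le:branches}
Let $C,K$ be positive integers. There are rational numbers $\gamma_{\ell,c,q}$, indexed by $1\le\ell\le C+1$, $0\le c\le C$, $1\le q\le K$, such that $\sum|\gamma_{\ell,c,q}|\le(C+1)^2K$ and the following holds. If $I(f,f_v)\le C$ and $I(f,g)\le K$, then the numbers $N_{\ell,c,q}(f,g)$ are finite and
\[
I(f,g)=\sum_{\ell,c,q}\gamma_{\ell,c,q}\,N_{\ell,c,q}(f,g)\,.
\]
\end{lemma}

\begin{proof}
If $f$ is a unit, then all terms vanish, so assume that $f\in\mm$. Since $I(f,f_v)$ is finite, $f$ is square-free and is not divisible by $u$. Moreover,
\[
\val f(0,\tau)-1=\dim\cO/\langle f,f_v,u\rangle\le C\,.
\]
Call a pair $(\tau^\ell,\phi)$ \emph{primitive} if no integer $k>1$ divides $\ell$ and all the exponents of $\phi$. By the Newton--Puiseux theorem~\cite[Chapters~1 and~2]{CA}, an irreducible factor $f_i$ of $f$ vanishes on exactly $\ell_i\coloneqq\val f_i(0,\tau)$ primitive pairs. Each of them has $\ell=\ell_i$ and satisfies $I(f_i,h)=\val h(\tau^\ell,\phi)$ for all $h\in\cO$. In particular, these pairs have $\ell\le C+1$, $\val f_v(\tau^\ell,\phi)\le C$, and $\val g(\tau^\ell,\phi)\le K$. If $N^*_{\ell,c,q}$ denotes the number of primitive solutions of~\eqref{eq:branch}, we therefore get
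\begin{equation}\label{eq:primitive}
I(f,g)=\sum_{\ell=1}^{C+1}\sum_{c=0}^{C}\sum_{q=1}^{K}\frac1\ell\,N^*_{\ell,c,q}\,.
\end{equation}
Every pair arises from a unique primitive pair by a unique substitution $\tau\mapsto\tau^k$. Hence $N_{\ell,c,q}=\sum_{k\mid\gcd(\ell,c)}N^*_{\ell/k,\,c/k,\,\lceil q/k\rceil}$. Inverting with the M\"obius function $\Mob$ gives
\[
N^*_{\ell,c,q}=\sum_{k\mid\gcd(\ell,c)}\Mob(k)\,N_{\ell/k,\,c/k,\,\lceil q/k\rceil}\,.
\]
This sum has at most $\ell$ terms, and the claim follows by inserting it into~\eqref{eq:primitive}.
\end{proof}

We next replace~\eqref{eq:branch} by finitely many equations, using a form of Hensel's lemma. Fix $\ell,c,q$ and an integer $K\ge\max(c,q)$. For unknowns $y_1,y_2,\dots$, put $\phi_j\coloneqq y_1\tau+\dots+y_j\tau^j$, with $\phi_0\coloneqq0$, and define
\begin{equation}\label{eq:DE}
D\coloneqq[\tau^c]f_v(\tau^\ell,\phi_c)\,,\qquad
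E_j\coloneqq[\tau^{j+c}]f(\tau^\ell,\phi_j)\quad\text{for }j>c\,.
\end{equation}
Let $H_1,\dots,H_r$, where $r\coloneqq3c+1+q$, be the list of polynomials
\begin{equation}\label{eq:H}
\begin{aligned}
&[\tau^k]f_v(\tau^\ell,\phi_c)&&\text{for }0\le k<c\,,\\
&[\tau^k]f(\tau^\ell,\phi_c)&&\text{for }0\le k\le2c\,,\\
&[\tau^k]g(\tau^\ell,\phi_K)&&\text{for }0\le k<q\,.
\end{aligned}
\end{equation}

\begin{lemma}\label{le:truncation}
For every $j>c$, the polynomial $E_j-Dy_j$ involves only $y_1,\dots,y_{j-1}$. Furthermore, $N_{\ell,c,q}(f,g)$ is the number of points $(y_1,\dots,y_K)\in\C^K$ that satisfy
\[
D\ne0\,,\qquad E_{c+1}=\dots=E_K=0\,,\qquad H_1=\dots=H_r=0\,.
\]
\end{lemma}

\begin{proof}
By Taylor's formula,
\[
f(\tau^\ell,\phi_j)\equiv f(\tau^\ell,\phi_{j-1})+y_j\tau^jf_v(\tau^\ell,\phi_{j-1})\pmod{\tau^{2j}}\,.
\]
For $j>c$ we have $j+c<2j$ and $\phi_{j-1}\equiv\phi_c\pmod{\tau^{c+1}}$. This gives the first claim.

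Let $\phi=\sum_{i\ge1}y_i\tau^i$. The equality $\val f_v(\tau^\ell,\phi)=c$ holds exactly when $D\ne0$ and the first line of~\eqref{eq:H} vanishes. If it holds, then Taylor's formula gives
\[
f(\tau^\ell,\phi)\equiv f(\tau^\ell,\phi_j)\pmod{\tau^{j+c+1}}\qquad\text{for all }j\ge c\,.
\]
In that case, $f(\tau^\ell,\phi)=0$ if and only if the second line of~\eqref{eq:H} vanishes and $E_j=0$ for all $j>c$. By the first claim, the equations with $j>K$ have a unique solution $y_{K+1},y_{K+2},\dots$ once $y_1,\dots,y_K$ are given. Finally, since $q\le K$, the condition $\val g(\tau^\ell,\phi)\ge q$ is the vanishing of the third line of~\eqref{eq:H}.
\end{proof}

\section{Loci of high intersection multiplicity}\label{sec:mult}

For $q\ge1$, define
\[
\Sigma_q\coloneqq\{(f,g)\in\cO^2\colon I(f,g)\ge q\}\,,\qquad
\Sigma'_q\coloneqq\{f\in\cO\colon I(f,f_v)\ge q\}\,.
\]
By Nakayama's lemma, the ideals $\langle f,g\rangle+\mm^k$ decrease strictly with $k$ until they reach $\langle f,g\rangle$. Consequently,
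\begin{equation}\label{eq:finite}
I(f,g)\ge q\iff\dim\cO/\bigl(\langle f,g\rangle+\mm^q\bigr)\ge q\,.
\end{equation}
The right-hand side is a rank condition. Thus $\Sigma_q$ is given by polynomial equations in the Taylor coefficients of order less than $q$, and $\Sigma'_q$ by equations in those of order at most $q$. Codimensions are taken in the spaces of these coefficients. We estimate them using two known results.

\begin{theorem}[Brian\c{c}on~\cite{Bri}]\label{th:briancon}
The ideals of colength $q$ in $\cO$, regarded as subspaces of $\cO/\mm^q$, form a projective variety of dimension $q-1$.
\end{theorem}

\begin{theorem}[{Musta\c{t}\u{a}~\cite[Corollary~0.2]{Mus}}]\label{th:mustata}
Let $\Delta$ be a nonzero polynomial on $\C^m$, and let $\lambda>0$ be such that $|\Delta|^{-2\lambda}$ is locally integrable. Then the solutions of $\Delta=0$ in $(\C[u]/\langle u^q\rangle)^m$ form an algebraic set of dimension at most $q(m-\lambda)$.
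\end{theorem}

In~\cite{Mus} this is stated in terms of the log canonical threshold of $\Delta$, which is the supremum of such numbers $\lambda$~\cite{Kol}.

\begin{lemma}\label{le:codim}
The set $\Sigma_q$ has codimension at least $q+1$, and the set $\Sigma'_q$ has codimension at least $q/2$.
\end{lemma}

\begin{proof}
If $(f,g)\in\Sigma_q$, then~\eqref{eq:finite} shows that $f$ and $g$ lie in some ideal of colength exactly $q$. For a fixed ideal this imposes $2q$ independent linear conditions. By Theorem~\ref{th:briancon}, the codimension of $\Sigma_q$ is at least $2q-(q-1)$.

By~\eqref{eq:finite}, membership in $\Sigma'_q$ depends only on $f$ modulo $\langle u^q,v^{q+1}\rangle$. We may therefore work in the space of polynomials with $\deg_uf<q$ and $\deg_vf\le q$, which has dimension $q(q+1)$. Let $f\in\Sigma'_q$ belong to this space, and put $m\coloneqq\val f(0,\tau)$, so that $m\ge2$. The condition $m\ge q$ has codimension $q$, so it is enough to treat each value $m<q$.

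By Weierstrass preparation and division, $f=UW$ in $\C[[u]][v]$, where $W$ is a Weierstrass polynomial of degree $m$, $\deg_vU\le q-m$, and $U(0,0)\ne0$. The number $I(f,f_v)=I(W,W_v)$ is the order in $u$ of the discriminant of $W$. Hence the $m$ lower coefficients of $W$ solve the equation $\disc=0$ modulo $u^q$.

The map sending the roots of a monic polynomial to its coefficients is finite and surjective, and the square of its Jacobian determinant is the discriminant. By a change of variables, $|\disc|^{-1}$ is locally integrable on $\C^m$. Theorem~\ref{th:mustata} now shows that $W$ modulo $u^q$ ranges over a set of dimension at most $q(m-\frac12)$. The polynomial $U$ modulo $u^q$ has $q(q-m+1)$ coefficients. These two residues determine $f$, so $f$ ranges over a set of dimension at most $q(q+1)-q/2$.
\end{proof}

\section{Two lemmas about Euler characteristics}\label{sec:euler}

We denote by $\chi$ the Euler characteristic with compact supports. If a function $\varphi$ on $X$ takes finitely many values and has semialgebraic (or relatively compact semianalytic) level sets, then we put $\int_X\varphi\,d\chi\coloneqq\sum_kk\,\chi(\varphi^{-1}(k))$. This integral is linear in $\varphi$. For a semialgebraic map $\pi\colon Y\to X$ we have Fubini's formula $\chi(Y)=\int_X\chi(\pi^{-1}(x))\,d\chi$; see~\cite{Vir}.

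The first lemma is the formula of Gabrielov and Khovanskii~\cite{GK}. We recall its derivation in the form that we need.

\begin{lemma}\label{le:milnor}
Let $f(z;\xi,\eps)$ and $g(z;\xi,\eps)$ be holomorphic near a point $(0;\xi^0,0)$ of $\C^2\times\C^k\times\C$. Let $\mult_\eps(z,\xi)$ be the intersection multiplicity of $f(\cdot;\xi,\eps)$ and $g(\cdot;\xi,\eps)$ at $z$, and suppose that $\mu\coloneqq\mult_0(0,\xi^0)$ is positive and finite. Let $B_\rho$ be the open ball of radius $\rho$ around $(0,\xi^0)$, taken in any fixed local holomorphic coordinates on $\C^2\times\C^k$. Then, for $0<|\eps|\ll\rho\ll1$,
\[
\mu=\int_{B_\rho}\mult_\eps\,d\chi\,.
\]
\end{lemma}

\begin{proof}
We use the specialization operator $\psi$ on analytically constructible functions. On an analytic space equipped with a holomorphic function $\eps$, the value of $\psi\varphi$ at a point of $\{\eps=0\}$ is the integral of $\varphi$ over the Milnor fiber of $\eps$ at this point. This value does not depend on the local embedding, and $\psi$ commutes with direct images by proper holomorphic maps; see~\cite{Ver} and~\cite[Section~4.2]{Dim}. (It does not matter here whether compact supports are used, because the boundary of a Milnor fiber has strata of odd dimension and hence Euler characteristic zero~\cite{Sul}.)

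By~\eqref{eq:finite}, the sets $\{(z,\xi,\eps)\colon\mult_\eps(z,\xi)\ge q\}$ are analytic. On a suitable neighborhood of $(0;\xi^0,0)$, the projection $\pi\colon(z,\xi,\eps)\mapsto(\xi,\eps)$ is a finite proper map from $\{f=g=0\}$ onto a neighborhood $V$ of $(\xi^0,0)$, and its central fiber is a single point. By conservation of number, the sum of $\mult$ over every fiber is $\mu$. Thus $\mult$ is constructible and $\pi_*\mult$ is the constant $\mu$. Since the Milnor fiber of $\eps$ on $V$ is a ball, we obtain $(\psi\mult)(0;\xi^0,0)=(\psi\pi_*\mult)(\xi^0,0)=\mu$.
\end{proof}

The second lemma is a weighted form of the classical bound on Betti numbers by critical points (cf.~\cite{Mil64}). If each variable $x_i$ has a positive weight $w_i$, then the \emph{weighted degree} of a polynomial is the largest value of $\sum_iw_ik_i$ over its monomials $\prod_ix_i^{k_i}$.

\begin{lemma}\label{le:morse}
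Let $h_1,\dots,h_k\in\R[x_1,\dots,x_m]$ have linearly independent differentials at every point of their common zero set $Z\subset\R^m$. Let $w_i$, $\delta_j$, and $\eta$ be positive rational numbers such that $h_j$ has weighted degree at most $\delta_j$ for the weights $w_i$. Suppose that $\eta\ge2w_i$ for all $i$ and $\eta>\delta_j$ for all $j$. Then every union $Z'$ of connected components of $Z$ satisfies
\[
|\chi(Z')|\le\prod_{i=1}^m\frac{\eta-w_i}{w_i}\;\prod_{j=1}^k\frac{\delta_j}{\eta-\delta_j}\,.
\]
\end{lemma}

\begin{proof}
We first recall the weighted B\'ezout inequality: the number of nonsingular solutions of a square system is at most the product of the weighted degrees divided by the product of the weights. To see this, scale the weights to integers. Translate the variables so that no nonsingular solution has a zero coordinate, which does not raise the weighted degrees. Then replace each variable of weight $w$ by the $w$th power of a new variable. The number of nonsingular complex solutions is multiplied by at least the product of the weights, and the usual B\'ezout inequality applies.

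For a generic $x^0\in\R^m$, the function $\frac12\|x-x^0\|^2$ is a proper Morse function on $Z$~\cite[Theorem~6.6]{Mil63}. By the Morse inequalities and Poincar\'e duality, $|\chi(Z')|$ is at most the number of its critical points. These points correspond to the real solutions $(x,\nu)$ of
\[
x_i-x_i^0=\sum_{j=1}^k\nu_j\frac{\partial h_j}{\partial x_i}\quad(1\le i\le m)\,,\qquad h_j=0\quad(1\le j\le k)\,.
\]
These solutions are nonsingular, since the critical points are nondegenerate and the $dh_j$ are independent. Give $\nu_j$ the weight $\eta-\delta_j$. As $w_i\le\eta-w_i$, the equation with index $i$ has weighted degree at most $\eta-w_i$. The weighted B\'ezout inequality gives the claim.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $F$, $G$, and $p=(p_1,p_2)$ be as in Theorem~\ref{th:main}, and let $\mu\coloneqq I_p(F,G)$. Introduce local coordinates $w=(u,v)$ by $x=p_1e^u$ and $y=p_2e^v$. Then $F$ and $G$ become
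\[
\Phi\bigl(a^0_1e^{\alpha_1\cdot w},\dots,a^0_ne^{\alpha_n\cdot w}\bigr)
\qquad\text{and}\qquad
\sum_{j=1}^tb^0_je^{\beta_j\cdot w}\,,
\]
where $\alpha_i,\beta_j$ are the exponent vectors, $a^0\in\C^n$, and $b^0\in\C^t$. Throughout this section we use the parameters
\[
C\coloneqq2n+4\,,\qquad K\coloneqq t+4C\,,\qquad \Lambda\coloneqq K/C\,.
\]
Note that $C\ge6$ and $\Lambda\ge4$. Given polynomials $P,Q\in\C[u,v]$ of degree at most $K$, a number $\eps\in\C$, and a point $(a,b,z)\in\C^n\times\C^t\times\C^2$, define
\begin{equation}\label{eq:family}
\begin{aligned}
f_{a,z,\eps}(w)&\coloneqq\Phi\bigl(a_1e^{\alpha_1\cdot w},\dots,a_ne^{\alpha_n\cdot w}\bigr)+\eps P(z+w)\,,\\
g_{b,z,\eps}(w)&\coloneqq\sum_{j=1}^tb_je^{\beta_j\cdot w}+\eps Q(z+w)\,.
\end{aligned}
\end{equation}
We regard these functions as elements of $\cO$. For a fixed $\eps$, every Taylor coefficient of $f_{a,z,\eps}$ is a polynomial of degree at most $d$ in $a$ plus a polynomial of degree at most $K$ in $z$. Every Taylor coefficient of $g_{b,z,\eps}$ is a linear form in $b$ plus a polynomial of degree at most $K$ in $z$.

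The proof needs two lemmas. The first one selects the perturbation.

\begin{lemma}\label{le:generic}
We can choose $P$ and $Q$ so that, for all but finitely many $\eps$, the inequalities
\[
I\bigl(f_{a,z,\eps},(f_{a,z,\eps})_v\bigr)\le C\qquad\text{and}\qquad I(f_{a,z,\eps},g_{b,z,\eps})\le K
\]
hold at every point $(a,b,z)$.
\end{lemma}

\begin{proof}
Take $\eps=1$ first. For a fixed $(a,b,z)$, the map sending $(P,Q)$ to the Taylor polynomials of order $K$ of the two functions~\eqref{eq:family} is an affine isomorphism. By Lemma~\ref{le:codim}, the polynomials $P$ that violate the first inequality at a given $(a,z)$ form a set of codimension at least $(C+1)/2>n+2$. Likewise, the pairs $(P,Q)$ that violate the second inequality at a given $(a,b,z)$ form a set of codimension at least $K+2>n+t+2$. Both conditions are algebraic in $(a,b,z,P,Q)$. As $(a,z)$ has $n+2$ coordinates and $(a,b,z)$ has $n+t+2$, the pairs that violate an inequality at some point lie in a proper algebraic subset. If $(P,Q)$ is outside this subset, then so is $(\eps P,\eps Q)$ for all but finitely many $\eps$.
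\end{proof}

We fix such $P$ and $Q$, and call $\eps$ \emph{good} if it satisfies the conclusion of Lemma~\ref{le:generic}. The second lemma is the main estimate.

\begin{lemma}\label{le:estimate}
Let $\eps$ be good and let $B\subset\C^{n+t+2}$ be an open ball. For $\ell\ge1$, $0\le c\le C$, and $1\le q\le K$, we have
\[
\Bigl|\int_BN_{\ell,c,q}(f_{a,z,\eps},g_{b,z,\eps})\,d\chi\Bigr|\le2d^{2n}K^4\Lambda^{26C+4}\,.
\]
\end{lemma}

\begin{proof}
Apply~\eqref{eq:DE} and~\eqref{eq:H} to the functions~\eqref{eq:family}. We obtain polynomials $D$, $E_j$, and $H_1,\dots,H_r$ in the variables $a,b,z$ and $y_1,\dots,y_K$. With one more variable $\theta$, let $Y$ be the set defined by
\begin{equation}\label{eq:Y}
(a,b,z)\in B\,,\qquad\theta D=1\,,\qquad E_{c+1}=\dots=E_K=0\,,
\end{equation}
and let $Y_0\coloneqq Y\cap\{H_1=\dots=H_r=0\}$. By Lemma~\ref{le:truncation} and Fubini's formula, the integral is equal to $\chi(Y_0)$.

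\smallskip
\noindent\emph{Step I: reduction to smooth sets.}
For a list $H'=(H'_1,\dots,H'_r)$ of polynomials in the same variables as the $H_k$, define
\[
Z(H')\coloneqq\Bigl\{(\zeta,\lambda)\in Y\times\C^r\colon\sum_{k=1}^r\lambda_kH'_k(\zeta)=1\Bigr\}\,.
\]
The fiber over $\zeta$ is empty if all $H'_k(\zeta)$ vanish. Otherwise it is a complex affine space, which has $\chi=1$. Therefore
\begin{equation}\label{eq:difference}
\chi(Y_0)=\chi\bigl(Z(1,\dots,1)\bigr)-\chi\bigl(Z(H_1,\dots,H_r)\bigr)\,.
\end{equation}
Let $H'$ be either of these two lists. At a solution of the equations
\begin{equation}\label{eq:complex}
\theta D=1\,,\qquad E_{c+1}=\dots=E_K=0\,,\qquad\sum_k\lambda_kH'_k=1\,,
\end{equation}
choose $k$ with $H'_k\ne0$. By Lemma~\ref{le:truncation}, the Jacobian matrix of~\eqref{eq:complex} with respect to $\theta,y_{c+1},\dots,y_K,\lambda_k$ is triangular, with diagonal $D,\dots,D,H'_k$. In particular it is invertible.

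Let $o$ be the center of $B$ and $\rho$ its radius. Add a real variable $\sigma$ and the equation
\begin{equation}\label{eq:ball}
\sigma\bigl(\rho^2-\|(a,b,z)-o\|^2\bigr)=1\,,
\end{equation}
whose derivative with respect to $\sigma$ does not vanish at any solution. After separating real and imaginary parts, \eqref{eq:complex} and~\eqref{eq:ball} form a real system with independent differentials at all its solutions. The solutions with $\sigma>0$ form a union of connected components, and this union is homeomorphic to $Z(H')$.

\smallskip
\noindent\emph{Step II: choice of weights.}
Let $R\coloneqq K\Lambda=C\Lambda^2$. We assign the following weights, using the same weight for the real and imaginary parts of a complex variable:
\[
\begin{array}{c|ccccccc}
\text{variable}&a_i&z_i&y_j&\theta&b_j&\lambda_k&\sigma\\\hline
\text{weight}&C/d&C/K&j&C&R&R&K
\end{array}
\]
The Taylor coefficients of $f_{a,z,\eps}$ then have weighted degree at most $C$, and those of $g_{b,z,\eps}$ have weighted degree at most $R$. The coefficient of $\tau^k$ in any monomial in $\tau^\ell$ and $\phi_j$ has weighted degree at most $k$. It follows that $D$, $E_j$, and $H'_k$ have weighted degrees at most $2C$, $j+2C$, and $R+K$ respectively. We can thus take
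\[
\begin{array}{c|cccc}
\text{equation}&\theta D=1&E_j=0&\sum_k\lambda_kH'_k=1&\eqref{eq:ball}\\\hline
\delta&3C&j+2C&2R+K&2R+K
\end{array}
\]
and $\eta\coloneqq2R+2K$ in Lemma~\ref{le:morse}. Note that $40C\le\eta\le3C\Lambda^2$.

\smallskip
\noindent\emph{Step III: the count.}
In the bound of Lemma~\ref{le:morse}, the variable $\sigma$ and the equation~\eqref{eq:ball} each give a factor $2\Lambda+1$. Every complex variable and equation occurs twice. Hence
\[
|\chi(Z(H'))|\le(2\Lambda+1)^2\,\Pi^2\le\Lambda^4\,\Pi^2\,,
\]
where $\Pi$ is the product of the factors of the complex variables and equations, each taken once. We bound these factors in groups, using $\Lambda\ge4$.
\begin{enumerate}
\item There are $t+r\le t+3C+1+K\le2K$ variables $b_j$ and $\lambda_k$. Each gives the factor $1+2/\Lambda$. Their product is at most $e^{4C}\le\Lambda^{3C}$.
\item The variables $a_i$ give at most $(3\Lambda^2d)^n\le d^n\Lambda^{3n}$.
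\item The variables $z_1,z_2$ give at most $(3\Lambda^2K)^2\le K^2\Lambda^6$.
\item The variables $y_1,\dots,y_c$ give at most $\eta^c/c!\le\eta^C/C!\le(3e\Lambda^2)^C\le\Lambda^{4C}$.
\item For $c<j\le K$ we have $\eta-j-2C\ge2R$. So $y_j$ and the equation $E_j=0$ together give
\[
\frac{j+2C}{j}\cdot\frac{\eta-j}{\eta-j-2C}\le\frac{j+2C}{j}\bigl(1+\Lambda^{-2}\bigr)\,.
\]
The product over $j$ is at most
\[
\binom{K+2C}{2C}\bigl(1+\Lambda^{-2}\bigr)^K\le(e\Lambda)^{2C}e^{C/4}\le\Lambda^{4C}\,.
\]
\item The variable $\theta$ and the equation $\theta D=1$ give $3(\eta-C)/(\eta-3C)\le4$. The last equation of~\eqref{eq:complex} gives $2\Lambda+1$. The product of these is at most $\Lambda^3$.
\end{enumerate}
Since $3n+9\le2C$, we get $\Pi\le d^nK^2\Lambda^{13C}$. Thus $|\chi(Z(H'))|\le d^{2n}K^4\Lambda^{26C+4}$, and the claim follows from~\eqref{eq:difference}.
\end{proof}

It remains to combine the lemmas.

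\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $a'_i\coloneqq a_ie^{-\alpha_i\cdot z}$ and $b'_j\coloneqq b_je^{-\beta_j\cdot z}$. The map $(a,b,z)\mapsto(a',b',z)$ is biholomorphic and fixes $o\coloneqq(a^0,b^0,0)$. Moreover,
\[
f_{a,z,\eps}(w)=f_{a',0,\eps}(z+w)\,,\qquad g_{b,z,\eps}(w)=g_{b',0,\eps}(z+w)\,.
\]
Therefore $I(f_{a,z,\eps},g_{b,z,\eps})$ is the intersection multiplicity of $f_{a',0,\eps}$ and $g_{b',0,\eps}$ at the point $z$. For $(a,b,z)=o$ and $\eps=0$ it is equal to $\mu$. We apply Lemma~\ref{le:milnor} with the parameter $\xi=(a',b')$, taking balls in the coordinates $(a,b,z)$. Since only finitely many $\eps$ are not good, we obtain a ball $B$ centered at $o$ and a good $\eps$ such that
\[
\mu=\int_BI(f_{a,z,\eps},g_{b,z,\eps})\,d\chi\,.
\]
By Lemma~\ref{le:generic}, we can apply Lemma~\ref{le:branches} at every point of $B$. This gives
\[
\mu=\sum_{\ell,c,q}\gamma_{\ell,c,q}\int_BN_{\ell,c,q}(f_{a,z,\eps},g_{b,z,\eps})\,d\chi\,.
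\]
By Lemma~\ref{le:estimate},
\[
\mu\le2(C+1)^2K\cdot d^{2n}K^4\Lambda^{26C+4}\le d^{2n}K^7\Lambda^{26C+4}\,.
\]
As $C\ge6$ and $\Lambda\ge4$, we have $K=C\Lambda\le\Lambda^{C/2}$. We conclude that
\[
\mu\le d^{2n}\Lambda^{31C}=d^{2n}\Bigl(4+\frac{t}{2n+4}\Bigr)^{62(n+2)}.
\]
Finally, $\Lambda\le(2+t/n)^2$ and $C\le6n$, so the theorem holds with $\kappa=372$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:sparse}]
By symmetry we may assume that $s\le t$. Apply Theorem~\ref{th:main} with $n=s$ and $d=1$, and note that $(2+t/s)^s\le(1+t/s)^{2s}\le\binom{s+t}{s}^2$.
\end{proof}

\begin{remark}
We have not used the fact that $\alpha_i$ and $\beta_j$ are integer vectors. The same bounds therefore hold for exponential sums in two variables with arbitrary complex frequencies.
\end{remark}

\appendix

\section{Additional proofs}

Like the proofs in~\cite{KS,Mou}, the proof of Theorem~\ref{th:degree} uses the Wronskian of the monomials of $G$. The saving comes from counting its zeros on the normalization of the curve, following Brownawell--Masser~\cite{BM} and Voloch~\cite{Vol}.

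\begin{proof}[Proof of Theorem~\ref{th:degree}]
The function $h(d)\coloneqq\binom t2d^2+t-1$ is nondecreasing and satisfies $h(d_1)+h(d_2)\le h(d_1+d_2)$ for $d_1,d_2\ge1$. Since the intersection multiplicity is additive over the factors of $F$, we may assume that $F$ is irreducible, vanishes at $p$, and does not divide $G$.

Let $\mathcal C$ be the normalization of the projective closure of $\{F=0\}$, and let $\gamma$ be its genus. Let $P_1,\dots,P_b\in\mathcal C$ be the points over $p$, and let $S\subset\mathcal C$ be the set of points over the two axes and the line at infinity. The curve is none of these three lines, so $|S|\le3d$. Its multiplicity at $p$ is at least $b$, so $\gamma\le\binom{d-1}2-\binom b2$. Hence
\[
2\gamma-2+|S|\le d^2-b(b-1)\,.
\]

Among the restrictions to $\mathcal C$ of the monomials of $G$, choose a basis $u_1,\dots,u_r$ of their linear span. This span contains the nonzero function $G|_{\mathcal C}$, which vanishes at $P_1$, so $2\le r\le t$. In a local coordinate $\tau$, put
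\[
\omega\coloneqq\det\Bigl(\frac1{u_j}\frac{d^iu_j}{d\tau^i}\Bigr)_{0\le i<r,\;1\le j\le r}\,(d\tau)^{\binom r2}\,.
\]
By the transformation rule for Wronskians, $\omega$ is a meromorphic section of the $\binom r2$th power of the canonical bundle. It is nonzero because the $u_j$ are linearly independent. The $u_j$ have no zeros or poles outside $S$, so $\omega$ is holomorphic there. At a point of $S$, the entries of row $i$ have poles of order at most $i$, so $\omega$ has a pole of order at most $\binom r2$. Therefore $\omega$ has at most $\binom r2(2\gamma-2+|S|)$ zeros outside $S$, counted with multiplicity.

A change of basis multiplies the Wronskian by a nonzero constant. Using a basis that contains $G|_{\mathcal C}$, we see that $\operatorname{ord}_{P_k}\omega\ge\operatorname{ord}_{P_k}G-(r-1)$ for every $k$. Summing over $k$ gives
\[
I_p(F,G)=\sum_{k=1}^b\operatorname{ord}_{P_k}G\le b(r-1)+\binom r2\bigl(d^2-b(b-1)\bigr)\le r-1+\binom r2d^2\,.
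\]
The claim follows since $r\le t$.
\end{proof}

\end{document}
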